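\documentclass[aps,twocolumn,amsmath,letterpaper]{revtex4}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }

\begin{document}

\title{Forward Ferromagnetic Threshold of the Anisotropic\\
Ising Spin Glass on the Cubic Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniaxially anisotropic $\pm J$ Ising spin glass is treated
rigorously on the cubic lattice, with random bonds weaker than the
ferromagnetic bonds by a small factor $\eps$. In the transverse
system, the bond bias at which the magnetization rises from nearly
zero to nearly one is determined, up to constant factors, at every
temperature. This threshold falls from order $\eps\ln(1/\eps)$, where
the bonds freeze, to order $\eps$ at zero temperature. It is thus
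forward by an unbounded factor. Sufficiently far below the threshold,
the magnetization vanishes exactly above the freezing range and also
in the ground states, where local frustration patterns restore a gauge
symmetry. In the longitudinal system, the ground states are
ferromagnetic already at a bias $\exp(-c\eps^{-4/3})$, so that the
unmagnetized region is narrower than any power of $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

Most exact information on the ferromagnetic boundary of the Ising spin
glass comes from gauge symmetry. If there is no magnetization on the
Nishimori line, there is none at any temperature with the same bond
distribution \cite{Nishimori}. This leaves a vertical or a reentrant
boundary. Simulations of the isotropic cubic lattice favor reentrance
\cite{Ceccarelli}. Recently, Pei \cite{Pei} proved verticality in the
Sherrington-Kirkpatrick model, and reentrance on a decorated planar
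lattice and in the $p$-spin models, where it had been predicted in
Ref.~\cite{Nishimori26}.

G\"uven, Berker, Hinczewski, and Nishimori \cite{Guven} found a third
possibility. By numerical renormalization on an anisotropic
hierarchical lattice, they obtained a \emph{forward} boundary, along
which the ferromagnetic phase gains ground on cooling. They also found
a much narrower spin-glass phase for randomness along one axis
(longitudinal system) than for randomness within the planes
(transverse system), and proposed that these phenomena be examined on
the cubic lattice. Monte Carlo studies followed \cite{PM,PFML}, with
indications of forward behavior in the longitudinal system at linear
sizes up to 16. We know of no proof of either phenomenon. The main
obstacle is to bound the magnetization from above at low temperature.
When one family of bonds is purely ferromagnetic, its Nishimori
coupling is infinite and the gauge inequality is empty.

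In this work both questions are addressed on the infinite cubic
lattice, for a small ratio $\eps$ of random to ferromagnetic bond
strengths. The ferromagnetic threshold of the transverse system is
found at all temperatures, with upper and lower bounds that agree up
to constants. Between the onset of freezing and zero temperature, it
moves forward by a factor of order $\ln(1/\eps)$. At zero temperature,
the interval of concentrations with no magnetization has width of
order $\eps$ in the transverse system and at most
$\exp(-c\eps^{-4/3})$ in the longitudinal system. The main new
ingredient is a frustration pattern on five chains that hides the sign
of one strong bond from the rest of the system.

Two limitations should be kept in mind. In the frozen range at nonzero
temperature, the magnetization below the threshold is proved to be
arbitrarily small, but not exactly zero. Also, the freezing that we
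prove is local: long-range spin-glass order is not established.

\section{Anisotropic Spin Glass on the Cubic Lattice}

The Hamiltonian is
\begin{equation}
-\beta H=\sum_{\langle ij\rangle}K_{ij}s_is_j ,
\end{equation}
with $s_i=\pm1$ on the sites $i=(x,t)$, where $x\in\mathbb Z^2$ labels
a chain along $z$ and $t\in\mathbb Z$ is the height. In the transverse
system, $K_{ij}=K$ along $z$ and $K_{ij}=\eps K\eta_{ij}$ in the $xy$
planes. In the longitudinal system these roles are exchanged. The
$\eta_{ij}=\pm1$ are independent and negative with probability $p$.
The temperature is $T=1/K$, the bias is $\mu=1-2p$, and
$\xi=\eta-\mu$. A sublattice spin reversal maps $\mu$ to $-\mu$, and
ferromagnetic order to columnar (transverse) or layered (longitudinal)
order.

Thermal averages $\av{\cdot}$ are taken in a cube centered at the
origin, with fixed boundary spins. At $T=0$ all ground states have
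equal weight. The quenched average is $\E$, and $m$ denotes any limit
point of $\E\av{s_0}$ as the cube grows. Lower bounds on $m$ refer to
plus boundary spins. Upper bounds hold for all boundary spins chosen
independently of the bonds. Unlabeled positive constants $C,c$ may
change from line to line and never depend on $\eps$, $T$, or $\mu$.

For the transverse system with $\eps\le1$, define $\ell>1$, $\Lambda$,
and $\mu^*$ by
\begin{gather}
\eps\sqrt\ell+T\ln\ell=2,\qquad
\Lambda=\eps K\sqrt\ell=2K-\ln\ell, \label{eq:ell}\\
\mu^*=\frac{1+1/\Lambda}{\sqrt\ell}. \label{eq:mustar}
\end{gather}
Thus $\ell$ is the Imry-Ma length \cite{ImryMa,Collin} at which the
random interchain energy equals the free energy $\Lambda$ of a domain
wall, including its positional entropy. On cooling, $\ell$ and
$\Lambda$ increase, so that $\mu^*$ decreases. At $T=0$,
$\ell=4/\eps^2$, $\Lambda=\infty$, and $\mu^*=\eps/2$. We write
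\[
M=\mu\sqrt\ell,\qquad L=\lceil\ell\rceil,\qquad
\hat\Lambda=\Lambda/(1+\Lambda).
\]

\section{Block Analysis of the Transverse System: Domain Walls and
Hidden Bonds}

The heights are divided into equal intervals, called \emph{windows}.
The part of a chain in one window is a \emph{block}. The random bonds
between two adjacent blocks form a \emph{face} $F$, for which
\[
X_F(f)=\ell^{-1/2}\sum_{t}\eta_tf(t),\quad
Y_F(f)=\ell^{-1/2}\sum_{t}\xi_tf(t).
\]
An unsatisfied $z$ bond is a \emph{wall}. Since
$e^{-2K}=e^{-\Lambda}/\ell$, a configuration with $n$ walls has weight
proportional to
\begin{equation}\label{eq:weight}
\ell^{-n}e^{-\Lambda\mathcal E},\qquad
\mathcal E=n-\sum_FX_F(s_xs_y),
\end{equation}
where $x,y$ are the two chains of $F$. Ground states minimize
$\mathcal E$. Everything in this section remains valid if some faces
have bias $0$ instead of $\mu$.

\subsection{Energy Gain from the Random Bonds}

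Let $\nu(f)$ count the sign changes of a function $f=\pm1$, fix
$\theta=1/32$, and set
\begin{equation}
W_F=\max_f\{|Y_F(f)|-\theta\nu(f)\}\ge0 .
\end{equation}

\st{Lemma 1.} \textit{For a face of $w=u\ell$ bonds and $a\ge0$,}
\begin{equation}
\E e^{aW_F}\le\exp[Ca(u^{1/2}+u^{3/2})+a^2u/2].
\end{equation}

\pf Let $h$ be the maximum of $|\sum_J\xi|/(w^{1/6}|J|^{1/3})$ over
subintervals $J$, and $h_0$ the maximum over dyadic ones. Every $J$ is
a disjoint union of dyadic intervals, at most two of each length, so
$h\le10h_0$. By Hoeffding's inequality,
\[
\Pr(h_0>v)\le\sum_{2^r\le w}2(w/2^r)\,e^{-v^2(w/2^r)^{1/3}/2},
\]
whence $\E h^3\le C$. Splitting $f$ into its $\nu+1$ constant pieces
gives $|Y_F(f)|\le hu^{1/2}(\nu+1)^{2/3}$. Therefore
$W_F\le hu^{1/2}+h^3u^{3/2}/\theta^2$, which bounds $\E W_F$. One bond
changes $W_F$ by at most $2/\sqrt\ell$, and the bounded-differences
inequality \cite{McDiarmid} supplies the term $a^2u/2$. $\square$

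\subsection{Number of Domain Walls}

Let the windows now have $bL$ heights, with $b\ge2$ even. The
\emph{middle bond} of each block is allowed to have either sign,
$\pm K$. Define $V_F$ as $W_F$, but with $X_F$ in place of $Y_F$ and
without counting a sign change at the middle. Then $V_F$ is invariant
under gauge transformations that are constant on each half block. If
$n_B$ is the number of walls inside block $B$, and $F$ joins $B$ to
$B'$,
\begin{gather}
V_F\le W_F+\theta+2b|M|, \label{eq:VW}\\
|X_F(s_xs_y)|\le V_F+\theta(n_B+n_{B'}). \label{eq:XV}
\end{gather}

\st{Lemma 2.} \textit{There are nonrandom $c_{BF}\ge0$, vanishing
unless $B$ and $F$ share a window, with $\sum_Fc_{BF}=32$ and
$\sum_Bc_{BF}=16$, such that
\begin{equation}
R_B=16b+9+\hat\Lambda\sum_Fc_{BF}V_F
\end{equation}
has the following property. For finitely many blocks, a large enough
cube, and $0\le a_B\le1/4$,
\begin{equation}\label{eq:walls}
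\Big\langle\exp\sum_Ba_Bn_B\Big\rangle\le\exp\sum_Ba_BR_B .
\end{equation}
In particular $\av{n_B}\le R_B$. At $T=0$, $n_B\le R_B$ in every
ground state.}

\pf Fix all spins except the interior ones of $B$. Let
$U=\sum V_F+\theta\sum n_{B'}$, summed over the four faces of $B$ and
the blocks across them. By Eq.~(\ref{eq:XV}), these faces contribute
at most $U+n_B/8$ to $\mathcal E$ in absolute value. The end spins fix
the parity of $n_B$. The configuration with no wall, or else the
$bL-1\ge\ell$ configurations with one wall, show that the conditional
partition function is at least $e^{-2\Lambda-\Lambda U}$. With a
factor $e^{(1+\Lambda)n_B/2}$ inserted, it is at most
$e^{\Lambda U}(1+e^{1/2}/\ell)^{bL}\le e^{\Lambda U+4b}$. By Jensen's
inequality, for $0\le a\le1/2$ the conditional average of $e^{an_B}$
is at most
\[
\exp\Big[a\Big(g_B+\tfrac18\sum n_{B'}\Big)\Big],\quad
g_B=8b+4+4\hat\Lambda\sum V_F .
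\]

Color the chains as a checkerboard. Block interiors of one color are
conditionally independent. Let $\Psi(a)$ be the logarithm of the left
side of Eq.~(\ref{eq:walls}), and let $P$ average over the four
lateral neighbors. For $a\le1/2$ supported on one color,
$\Psi(a)\le a\cdot g+\Psi(Pa/2)$, and $Pa$ is again supported on one
color. Iterate $j$ times, with $2^{-j}bL\le1$. This gives
$\Psi(a)\le a\cdot R$ with $R=1+\sum_{k\ge0}2^{-k}P^kg$, which has the
stated form. The Schwarz inequality combines the two colors.

At $T=0$, comparison with a configuration having at most one wall
gives $n_B\le4+4U$. Hence $n\le g+Pn/2$, which is iterated in the same
way. $\square$

\subsection{Patterns That Hide the Sign of a Bond}

Take $b=6$, and divide the window into units $0,\dots,5$ of $L$
heights each. A chain $x$ and its neighbors $y_1,\dots,y_4$ are joined
by four \emph{inner} faces. They are joined to other chains by twelve
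\emph{outer} faces. Let $\chi_1=\chi_2=1$, and let $\chi_3=\chi_4$
equal $-1$ in unit 0 and $+1$ elsewhere. Given $N\ge1$, put
$\alpha=1/[100(N+32)]$ and require, for all subintervals $J$,
\begin{equation}\label{eq:pattern}
\begin{aligned}
\Big|X_{xy_j}(1_J)-\frac{10}{L}\sum_{t\in J}\chi_j(t)\Big|&\le\alpha
&&\text{(inner)},\\
|X_F(1_J)|&\le\alpha&&\text{(outer)}.
\end{aligned}
\end{equation}
The \emph{locking pattern} occurs at $x$ if Eq.~(\ref{eq:pattern})
holds after some gauge transformation that is constant on each chain,
except that it may change sign at the middle of $x$.

Equation (\ref{eq:pattern}) holds when sixteen independent rescaled
random walks stay close to given piecewise linear paths. By Donsker's
theorem and the full support of Wiener measure, the pattern has
probability at least some $\rho(N)>0$, uniformly for $|M|\le1$ and
large $\ell$. Its probability is at most $1/2$ by Chebyshev's
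inequality, applied to one unit of an inner face. On the pattern,
$V_F\le61$ for all sixteen faces, whatever $N$ is.

Let $n_{\rm out}$ and $R_{\rm out}$ be the sums of $n_B$ and $R_B$
over the far sides of the twelve outer faces. The \emph{core} is the
part of chain $x$ in units 2 and 3.

\st{Lemma 3.} \textit{Let $\ell$ be large, let the locking pattern
occur at $x$, and let the other chains within distance two have
ferromagnetic middle bonds. Reversing the middle bond of $x$ changes
the distribution of the spins outside the core by at most
$R_{\rm out}/N+Ce^{-\Lambda}$ in total variation. If $T=0$ and
$R_{\rm out}\le N$, this distribution does not change at all.}

\pf After a gauge transformation, Eq.~(\ref{eq:pattern}) holds. Let
$\omega=0$ or $1$ according as the middle bond of $x$ is then
ferromagnetic or antiferromagnetic. Call a configuration \emph{locked}
if the four neighbors throughout units 2 and 3, and the two spins of
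$x$ adjoining the core, all have the same value. In a locked
configuration, the sum over the core spins gives a constant factor.
Conditionally on locking, the other spins therefore have the same
distribution for both $\omega$. It remains to show that locking is
likely.

Fix all spins except the interiors of the five blocks, and suppose
$n_{\rm out}\le N$. Let $n$ count the walls in these blocks. Let $Ld$
count the mismatches, namely the pairs $(j,t)$ with
$s_xs_{y_j}\ne\chi_j$. On each face, $s_xs_y$ has at most
$n_B+n_{B'}+2$ constant pieces. Hence, after dropping a constant from
$\mathcal E$,
\begin{equation}\label{eq:ideal}
|\mathcal E-n-20d|\le\alpha(4n+N+32)\le\frac{n+1}{100}.
\end{equation}

At a height with no mismatch, $s_x$ determines all five spins.
Consider the configuration that has no mismatch except at the fixed
ends, with $s_x=v$ in unit 0 and $s_x=v'$ above. Its number of walls
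is
\[
n(v,v')=e_-(v)+2+1_{v\ne v'}+\omega+e_+(v'),
\]
where $e_\mp$ count the disagreements with the bottom and top spins.
The minimum $n_*$ of $n(v,v')$ is at most $2+3+1+2=8$. In the
minimizing configuration, each wall can be moved to any of
$\lfloor L/5000\rfloor$ nearby positions, keeping $d\le32/5000$ and
thus $\mathcal E\le n_*+1/4$. The partition function is therefore at
least $c\,e^{-\Lambda(n_*+1/4)}$.

We claim that every unlocked configuration has
\begin{equation}\label{eq:gap}
n+20d\ge n_*+2 .
\end{equation}
This is clear if $d\ge1/2$. Otherwise there are heights $t_0,t_1,t_2$
without mismatch in units $0,1,4$, at which $s_x=v_0,v_1,v_2$. There
are at least $e_-(v_0)$ walls below $t_0$, at least $e_+(v_2)$ above
$t_2$, and at least $2+1_{v_0\ne v_1}$ between $t_0$ and $t_1$.
Between $t_1$ and $t_2$ there are three cases.

(i) If $v_1\ne v_2$, there are at least $5-\omega\ge\omega+3$ walls.

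(ii) If $v_1=v_2$ and some neighbor is not constant, it has at least
two walls, and $x$ has at least $\omega$.

(iii) If $v_1=v_2$ and all neighbors are constant, then $s_x=-v_1$ at
a site adjoining the core. Since $d<1/2$, the chain $x$ returns to
$v_1$ within the adjacent half of the core. It has at least $\omega+2$
walls.

In each case $n\ge n(v_0,v_2)+2$, which proves Eq.~(\ref{eq:gap}). By
Eq.~(\ref{eq:ideal}), unlocked configurations have
$\mathcal E\ge n_*+5/4$. The sum of $\ell^{-n}$ over all
configurations is at most $(1+1/\ell)^{30L}\le e^{60}$. Thus the
conditional probability of being unlocked is at most $Ce^{-\Lambda}$,
and is zero at $T=0$. Finally, by Lemma 2, for either $\omega$ the
event $n_{\rm out}>N$ has probability at most $R_{\rm out}/N$, and is
impossible if $T=0$ and $R_{\rm out}\le N$. $\square$

\medskip
When $\Lambda$ is bounded, thermal walls hide the bond instead. The
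two mechanisms together cover all temperatures.

\st{Lemma 4.} \textit{Given $\lambda>0$, there are $\rho>0$ and
$b_{\max}$ such that the following holds for large $\ell$, $|M|\le1$,
and every $\Lambda$. For some even $b\le b_{\max}$ there is an event
$\mathcal P$ of probability at least $\rho$, invariant under gauge
reversal of either half block of $x$, on which reversing the middle
bond of $x$ changes the distribution of the spins outside the window
by at most $\mathcal D$ in total variation. Here $\mathcal P$ and
$\mathcal D$ depend only on the $\eta$ in the window, the other chains
have ferromagnetic middle bonds, and
$\E[\mathcal D|\mathcal P]\le\lambda$.}

\pf For the locking pattern, $\E[R_{\rm out}|\mathcal P]\le C$
independently of $N$. Lemma 3, with $N$ large, thus covers all
$\Lambda$ above some $\Lambda_1(\lambda)$.

For $\Lambda\le\Lambda_1$, let $\mathcal P$ be the event that
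$|X_F(1_J)|\le\alpha\le\theta$ on the four faces of $x$, for all $J$
contained in either half of the window. Let $n_{\rm out}$ and
$R_{\rm out}$ now refer to the four neighboring blocks. If
$n_{\rm out}\le N$, these faces multiply the weight of a configuration
with $n$ walls in $x$ by a factor between $e^{\pm\gamma(n+1)}$, where
$\gamma=\Lambda_1\alpha(N+8)$. Without this factor, the sum over the
interior of the block is
\[
\tfrac12[(1+r)^w\pm(1-r)^w],\quad r=e^{-\Lambda}/\ell,\quad w=bL-1,
\]
and only the sign $\pm$ depends on the middle bond and the end spins.
The factor is bounded by replacing $r$ with $re^{\pm\gamma}$ and
multiplying by $e^{\pm\gamma}$. Since $be^{-\Lambda_1}/2\le wr\le2b$,
we can choose $b$ large, and then $\gamma$ small, so that the ratio of
the sum to $\frac12(1+r)^w$ is uniformly as close to one as desired.
The two distributions, conditioned on $n_{\rm out}\le N$, then differ
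by at most $\lambda/2$. So $\mathcal D=\lambda/2+2R_{\rm out}/N$ will
do. Because $\E[R_{\rm out}|\mathcal P]$ is bounded in terms of $b$
alone, we can next choose $N$, and finally $\alpha$. Donsker's theorem
again gives $\rho$. $\square$

\section{Phase Diagrams}

\st{Theorem 1 (transverse system).} \textit{There are
$c_0,\Lambda_0>0$ and, for every $\delta>0$, constants
$c_\delta,C_\delta,\eps_\delta>0$ such that, for
$\eps\le\eps_\delta$ and all $T\ge0$:}

(a) \textit{If $\mu\ge C_\delta\mu^*$, then $m\ge1-\delta$.}

(b) \textit{If $\Lambda\le\Lambda_0$ and $|\mu|\le c_0\mu^*$, the
system is paramagnetic: $\E|\av{s_0}|\to0$, so that $m=0$.}

(c) \textit{If $|\mu|\le c_\delta\mu^*$, then $|m|\le\delta$.}

(d) \textit{If $1\le\Lambda<\infty$ and $|\mu|\le\mu^*/2$, the average
of $\E\av{s_is_j}^2$ over $2L$ consecutive bonds between two chains is
at least $1-C/\Lambda-C/\sqrt\ell$ in all large cubes.}

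(e) \textit{If $T=0$ and $|\mu|\le c_0\mu^*$, then $m=0$.}

\st{Theorem 2 (longitudinal system).} \textit{There is $c_1>0$ such
that, for every $\delta>0$ and small enough $\eps$, $m\ge1-\delta$
whenever
\begin{equation}
\mu\ge\exp(-c_1\eps^{-4/3}),\qquad K\ge4\ln\frac1{\eps\mu},
\end{equation}
including at $T=0$.}

\medskip
The shape of the threshold follows from Eq.~(\ref{eq:ell}), which
gives $\eps\sqrt\ell=2\Lambda/(\Lambda+\ln\ell)$. As $\eps\to0$,
uniformly for $\Lambda\ge\Lambda_0$, this yields
$\ln\ell\simeq2\ln(1/\eps)$ and
\begin{equation}\label{eq:asym}
\mu^*\simeq\eps\Big(1+\frac1\Lambda\Big)
\Big(\frac12+\frac{\ln(1/\eps)}{\Lambda}\Big),\quad
\frac1T\simeq\frac\Lambda2+\ln\frac1\eps ,
\end{equation}
where $\simeq$ means that the ratio tends to one. The resulting
regimes are listed in Table I.

By (b) and (d), the paramagnet gives way to a frozen state at
$\Lambda$ of order one. There the threshold is of order
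$\eps\ln(1/\eps)$, whereas at $T=0$ it is of order $\eps$. At both
$\Lambda=\Lambda_0$ and $T=0$, these are the orders of the true phase
boundary, at which $m$ first departs from zero.

For example, fix $\mu=\eps\sqrt{\ln(1/\eps)}$, let $\eps\to0$, and
cool. The system is paramagnetic down to $\Lambda=\Lambda_0$. It is
frozen with $m\to0$ for $1\ll\Lambda\ll\sqrt{\ln(1/\eps)}$. It is a
ferromagnet with $m\to1$ for $\Lambda\gg\sqrt{\ln(1/\eps)}$, down to
$T=0$. This is the forward sequence.

\begin{table}
\begin{tabular}{|c|c|c|}
\hline
Range & Threshold $\mu^*$ & $|\mu|\ll\mu^*$\\
\hline
$\Lambda\le\Lambda_0$ & $\ge c\,\eps\ln(1/\eps)$ & para, $m=0$\\
\hline
$\Lambda$ fixed & $\propto\eps\ln(1/\eps)$ & $m\to0$\\
\hline
$1\ll\Lambda\ll\ln(1/\eps)$ & $\eps\ln(1/\eps)/\Lambda$ &
frozen, $m\to0$\\
\hline
$T=\tau/\ln(1/\eps)$ & $\eps/[2(1-\tau)]$ & frozen, $m\to0$\\
\hline
$T=0$ & $\eps/2$ & $m=0$\\
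\hline
\end{tabular}
\caption{Regimes of the transverse system as $\eps\to0$, in order of
decreasing temperature, with $0<\tau<1$. In each row, $m\to1$ for
$\mu\gg\mu^*$.}
\end{table}

\subsection{The Ferromagnetic Phase}

Part (a) follows from a quenched Peierls argument (see
Ref.~\cite{Horiguchi}), applied to blocks. If $s_0=-1$, filling the
holes of its minus cluster gives a finite connected set $A\ni0$ with
connected complement. Reversing the spins in $A$ shows that
\begin{equation}\label{eq:peierls}
\av{1_{s_0=-1}}\le\sum_A\exp\Big(-2\sum_{\partial A}K_{ij}\Big).
\end{equation}
The bond boundary $\partial A$ is connected when bonds of a common
plaquette count as adjacent \cite{Timar}. The blocks containing its
endpoints therefore form a connected set $\mathcal A$, which meets a
lateral axis on both sides of the origin. If it has $k$ blocks, it
comes within distance $k$ of the origin's block, and there are at most
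$C^k$ such sets.

Use windows of $w$ heights, with $u\ell\le w\le2u\ell$ and $u\le1/2$
to be chosen. Let $\partial A$ contain $n$ strong bonds, each assigned
to the block of its lower end, and $\phi$ entire faces. If a block of
$\mathcal A$ and its six neighbors have no assigned bond, that block
borders an entire face. Hence $k\le7n+2\phi$.

On a face, let $f=-1$ on the bonds of $\partial A$ and $f=1$
elsewhere. Then $2\ell^{-1/2}\sum_{\partial A\cap F}\xi
=Y_F(1)-Y_F(f)\ge-2W_F-\theta\nu(f)$, and $\sum_F\nu(f)\le4n$. The
term of $A$ in Eq.~(\ref{eq:peierls}) is thus at most
\[
\ell^{-n}e^{-\Lambda(n/2+2Mu\phi-2\sum W_F)}
\le w^{-n}q^{k/7}e^{2\Lambda\sum W_F}.
\]
Here $q=\max(2ue^{-\Lambda/2},e^{-2\Lambda Mu})$, and the sum runs
over the at most $2k$ faces within $\mathcal A$. The strong bonds of
$\partial A$ determine $A$, so the sum of $w^{-n}$ at fixed
$\mathcal A$ is at most $(1+1/w)^{wk}\le e^k$.

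Put $\kappa=\min(1,a/\Lambda)$, and use
$\min(1,\sum z_{\mathcal A})\le\sum z_{\mathcal A}^\kappa$. The result
is
\begin{equation}
\E\av{1_{s_0=-1}}\le\sum_{k\ge1}
\big[Cq^{\kappa/7}(\E e^{2aW_F})^2\big]^k .
\end{equation}
The hypothesis gives $M\ge C_\delta$, $\Lambda M\ge C_\delta$, and
$\ell\ge C_\delta^2$. For $a\ge1$, therefore,
$q^\kappa\le\max(e^{-a/2},2u,e^{-2uC_\delta})$. Choose $a$ large, then
$u$ small enough that also $\E e^{2aW_F}\le2$ by Lemma 1, and then
$C_\delta$ large. The series is below $\delta/2$. The case $T=0$
follows by doubling $C_\delta$ and letting $T\to0$ in a fixed cube.

\subsection{The Paramagnetic Phase}

For part (b) we use a random-cluster representation \cite{ES,Newman},
in a large fixed region with windows of $bL$ heights. Given the spins,
\emph{cut} every wall, and cut each other $z$ bond independently with
probability $e^{-2K}$. Let $\tilde n_B\ge n_B$ count the cuts inside
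$B$, and let $G_F=V_F+\theta(\tilde n_B+\tilde n_{B'})\ge|X_F|$. In
\[
e^{\Lambda X_F}=e^{-\Lambda G_F}+(e^{\Lambda X_F}-e^{-\Lambda G_F}),
\]
call the two nonnegative terms \emph{closed} and \emph{open}. Given
spins and cuts, faces are open independently, with probabilities at
most $2\Lambda G_F$. Sites are connected by uncut $z$ bonds, and an
open face connects all sites of its two blocks. Reversing a cluster
inside the region preserves the weight. So $|\av{s_0}|$ is at most the
probability that the cluster of the origin reaches the edge of the
region.

Such a cluster requires a long self-avoiding path of blocks, starting
at or next to that of the origin, each having no cut or an open face.
For $\Lambda\le1$, and given the spins, blocks have no cut
independently with probabilities at most $e^{-b/6}$.

For the open faces, let $\zeta=\Lambda(1+|M|)\le\Lambda_0+2c_0\le1$.
By Eq.~(\ref{eq:VW}),
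\[
\Lambda G_F\le\zeta\exp[W_F+2b+\theta(\tilde n_B+\tilde n_{B'})].
\]
Multiply this over $j$ given faces. Each $\tilde n_B$ has coefficient
at most $1/8$. Average successively over the extra cuts, which are
binomial with mean at most $2b$ per block, over the spins by Lemma 2,
and over the bonds by Lemma 1, using
$\hat\Lambda V_F\le W_F+1+2b$. The $j$ faces are all open with
averaged probability at most $(C_b\zeta)^j$, where $C_b$ depends only
on $b$.

Along a path of $k$ blocks, either $k/2$ blocks have no cut or $k/4$
distinct faces are open. The averaged probability that such a path
exists is at most
\[
3\cdot6^k\big[2^ke^{-bk/12}+2^{4k}(C_b\zeta)^{k/4}\big].
\]
This tends to zero if $b$ is chosen large and then $\Lambda_0,c_0$
small, which proves (b).

\subsection{The Frozen Region}

In part (c) we may now assume $\Lambda\ge\Lambda_0$. Then $\ell$ is
large for small $\eps$, and $|M|\le c_\delta(1+1/\Lambda_0)$. Apply
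Lemma 4 to the chain through the origin, in the $r$ windows above and
the $r$ windows below the origin's window. Make the random bonds of
this chain unbiased in these $2r+1$ windows. The relative entropy is
at most $\mu^2$ per bond, so by Pinsker's inequality $\E\av{s_0}$
changes by at most $7|M|\sqrt{rb}$.

Except with probability $2(1-\rho)^r$, the event $\mathcal P$ occurs
both above and below. Take the nearest occurrence on each side. Let
$\eta'$ result from reversing all random bonds of the chain between
these two middle bonds. The map $\eta\to\eta'$ preserves the set of
windows where $\mathcal P$ occurs, and is thus a measure-preserving
involution. By a gauge transformation, $-\av{s_0}_{\eta'}$ equals
$\av{s_0}_\eta$ evaluated with the two middle bonds reversed. Hence
$|\av{s_0}_\eta+\av{s_0}_{\eta'}|$ is at most twice the sum of the two
quantities $\mathcal D$. Different windows being independent,
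\begin{equation}
|m|\le2\lambda+2(1-\rho)^r+7|M|\sqrt{rb_{\max}} .
\end{equation}
Choosing $\lambda$, then $r$, and then $c_\delta$ proves (c).

For part (d), take $b=2$ and note that $|M|\le1$. Let $v=\tanh\eps K$,
and let $g$ be the value of $\av{s_is_j}$ with the bond $ij$ removed.
From $\av{s_is_j}=(g+\eta v)/(1+\eta gv)$,
\begin{align*}
\E[\xi_{ij}\av{s_is_j}]&=(1-\mu^2)\,v\,\E\frac{1-g^2}{1-g^2v^2}\\
&\ge\tfrac14(1-\mu^2)\,v\,\E[1-\av{s_is_j}^2].
\end{align*}
The sum of the left side over a face is
$\sqrt\ell\,\E\av{Y_F(s_xs_y)}$. By Lemmas 1 and 2, this is at most
$\sqrt\ell\,\E[W_F+\theta(R_B+R_{B'})]\le C\sqrt\ell$. Dividing by the
$2L$ bonds and using $1/v\le1+\sqrt\ell/\Lambda$ proves (d).

\subsection{Exact Gauge Symmetry at Zero Temperature}

For part (e), take $b=6$, with the origin at the bottom of a window.
Assign the 25 cosets of $5\mathbb Z^2$ periodically to the windows. A
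\emph{slot} is a block whose chain lies in the coset of its window.
Different slots involve disjoint sets of sixteen faces. A slot is
\emph{good} if it has the locking pattern and $R_{\rm out}\le N$.

We first show that, for a suitable $N$ and any $j$ slots,
\begin{equation}\label{eq:nogood}
\Pr(\text{none is good})\le(1-\rho/2)^j .
\end{equation}
Condition on the subset $\mathcal S$ of these slots that have the
pattern. Group together the sixteen faces of each of the $j$ slots,
and let every other face be a group by itself. The groups remain
independent. In each, the conditional mean of $\exp(32\sum V_F)$ is
bounded independently of $N$: on the pattern $V_F\le61$, and
conditioning on its absence at most doubles the mean. In
$\sum_{\mathcal S}R_{\rm out}$, each $V_F$ has coefficient at most 32,
and these coefficients add up to $384|\mathcal S|$. By Jensen's
inequality in each group, $\exp\sum_{\mathcal S}R_{\rm out}$ has
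conditional mean at most $e^{C_1|\mathcal S|}$, with $C_1$ independent
of $N$. Take $N=C_1+1$. All slots of $\mathcal S$ then have
$R_{\rm out}>N$ with conditional probability at most
$e^{-|\mathcal S|}$. Averaging over $\mathcal S$ gives
Eq.~(\ref{eq:nogood}).

Fix a large region of blocks, deep inside the cube. Let $\mathcal G$
be the group of gauge functions $\sigma_i=\pm1$ that equal $+1$
outside the region and change sign along a chain only at the middle
bonds of good slots in the region. These transformations preserve the
patterns and every $V_F$, and hence the set of good slots. They
reverse some good middle bonds. By Lemma 3, these can be restored one
at a time with no effect on $\av{s_0}$. Therefore, with all $z$ bonds
ferromagnetic on both sides,
\begin{equation}\label{eq:gauge}
\av{s_0}_{\eta^\sigma}=\sigma_0\av{s_0}_\eta,\qquad
\eta^\sigma_{ij}=\eta_{ij}\sigma_i\sigma_j .
\end{equation}

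Nishimori's argument \cite{Nishimori} now applies to $\mathcal G$. The
probability of $\eta^\sigma$ is proportional to
$\exp(K_p\sum\eta_{ij}\sigma_i\sigma_j)$, with $\tanh K_p=\mu$. If
$\av{\cdot}_{\mathcal G}$ is the average over $\mathcal G$ with this
weight, summing over each orbit gives
\begin{equation}
|\E\av{s_0}|=|\E[\av{s_0}\av{\sigma_0}_{\mathcal G}]|
\le\E|\av{\sigma_0}_{\mathcal G}| .
\end{equation}

The right side concerns an Ising model whose spins are half blocks.
For couplings $K_e$ of any signs, the magnetization is bounded by the
probability of connection to the boundary when edges are opened
independently with probabilities $1-e^{-2|K_e|}$ \cite{Newman}. (See
Ref.~\cite{Abbe} for related bounds on the Nishimori line.) Here a
vertical edge is open unless it is a good middle bond. A lateral edge
is open with probability at most $2|K_p\sum\eta|$, summed over $3L$
bonds, and the mean square of this is at most $CM^2$.

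Consider a self-avoiding path with $h$ lateral and $v$ vertical steps.
It has at most $h+1$ vertical runs, and crosses at least $v/50-h-1$
slots. By Eq.~(\ref{eq:nogood}) and the Schwarz inequality, it is open
with averaged probability at most $2(C|M|)^hz^v$, where
$z=(1-\rho/2)^{1/100}$. The sum over all finite paths from the origin
is at most
\[
2\sum_{h\ge0}(4C|M|)^h\Big(\frac{1+z}{1-z}\Big)^{h+1},
\]
which converges for $|M|\le c_0$, after decreasing $c_0$ if necessary.
The contribution of paths reaching the edge of the region thus tends
to zero as the region grows. This proves (e) and completes Theorem 1.

\subsection{The Longitudinal System}

Theorem 2 uses the following bound of Ding and Wirth \cite{DingWirth},
which goes back to Refs.~\cite{LS,Talagrand}. For a $w\times w$ square
$Q$, let
\[
S(g)=\max_{B\subset Q}\Big|\sum_{x\in B}g_x\Big|\Big/|\partial B| ,
\]
where $B$ is nonempty and $\partial B$ is its bond boundary in
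$\mathbb Z^2$. For independent standard Gaussians,
$\E S(g)\le C(\ln w)^{3/4}$. (The bound is stated for connected $B$,
where the maximum is attained.)

The function $S$ is convex, with Lipschitz constant at most $1/4$.
Each $\xi$ is dominated in convex order by $2\,{\rm sgn}\,g$, and
hence by $\sqrt{2\pi}\,g$. Gaussian concentration therefore gives
$\E e^{aS(\xi)}\le\exp[Ca(\ln w)^{3/4}+Ca^2]$. Take
$w=\lceil1/(\eps\mu)\rceil$. For small $c_1$ and $\eps$,
\begin{equation}
\pi_0\equiv\Pr[\eps S(\xi)>1/100]\le e^{-c/\eps^2}.
\end{equation}

Blocks are now $w\times w$ squares in one plane. A face consists of
the random bonds between two stacked blocks, and is \emph{bad} if
$\eps S(\xi)>1/100$. Let $\partial_QB$ be the part of $\partial B$
inside $Q$. If $|B|\le w^2/2$, then $|\partial B|\le9|\partial_QB|$.
Indeed, if $B$ contains a whole row or column, then
$|\partial_QB|\ge w/2$, while at most $4w$ bonds leave $Q$. Otherwise,
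each row or column meeting $B$ contains a bond of $\partial_QB$, and
at most two bonds leaving $Q$. If $|B|>w^2/2$, apply this to
$Q\setminus B$, and note that $\eps\mu|B|\ge w/2$, whereas
$\eps|\sum_Q\xi|\le w/25$ unless the face is bad. Thus, for all $B$,
\begin{equation}\label{eq:face}
\eps\sum_B\eta\ge1_{B=Q}-0.09\,|\partial_QB|-2w^2\,1_{\rm bad}.
\end{equation}

Return to Eq.~(\ref{eq:peierls}), with $n$ strong bonds and $\phi$
entire faces in $\partial A$. A block of $\mathcal A$ borders an
entire face unless it, or a vertical neighbor, touches a strong bond
of $\partial A$. So $k\le6n+2\phi$. The random bonds of $\partial A$
lie over the symmetric differences of consecutive sections of $A$, so
that $\sum|\partial_QB|\le2n$. Summing Eq.~(\ref{eq:face}),
\begin{equation}\label{eq:cost}
K^{-1}\sum_{\partial A}K_{ij}\ge0.4\,n+k/15-2w^2k_{\rm bad},
\end{equation}
where $k_{\rm bad}$ counts the blocks of $\mathcal A$ whose upper face
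is bad.

To bound $k_{\rm bad}$, group the blocks into cubic cells of
$D=240w^2$ blocks per side. A walk of at most $4k$ steps from the
origin's block visits all of $\mathcal A$. Cut it into
$r=\lceil4k/D\rceil$ pieces of at most $D$ steps. Each piece lies in
the 27 cells around its starting cell, and there are at most $27^r$
sequences of starting cells. For a given sequence, the cells contain
$r$ or more bad faces with probability at most $(27eD^3\pi_0)^r$.
Since $D^3\pi_0\to0$ as $\eps\to0$, with probability tending to one
$k_{\rm bad}\le r-1<4k/D$ for all $\mathcal A$.

On this event, Eq.~(\ref{eq:cost}) is at least $0.4\,n+k/30$. The
strong bonds of $\partial A$ again determine $A$, so the sum in
Eq.~(\ref{eq:peierls}) is at most
\[
\sum_{k\ge1}\big[Ce^{-K/15}(1+e^{-0.8K})^{2w^2}\big]^k .
\]
As $K\ge3\ln w$ and $w\ge1/\eps$, this tends to zero with $\eps$,
uniformly in $K$ and in the cube. Theorem 2 follows.

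\section{Conclusion}

On the cubic lattice, the ferromagnetic threshold of the strongly
anisotropic transverse spin glass is given, up to constants, by
Eq.~(\ref{eq:mustar}) at all temperatures. Its forward shape has a
simple origin. Cooling reduces the entropic discount on domain walls,
the frozen domains lengthen, and longer domains respond to a smaller
bias. At zero temperature, the transverse system has no magnetization
for $|1-2p|\le c\eps$, while the longitudinal system is ferromagnetic
or layered for $|1-2p|\ge\exp(-c_1\eps^{-4/3})$. The contrast seen on
the hierarchical lattice \cite{Guven} thus becomes one between a power
law and, at most, a stretched exponential.

It remains open whether the small magnetization in Theorem 1(c) is
exactly zero throughout the frozen range, whether the exponent $4/3$
is optimal, and how the boundary behaves at the moderate coupling
ratios of Refs.~\cite{Guven,PM,PFML}.

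\end{document}
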